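\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp non-asymptotic uniform large deviation bounds for Banach space valued stochastic differential equations}
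\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Dupuis and Salins proved that small noise stochastic differential equations in a separable Banach space, with a compact semigroup, satisfy a large deviation principle (LDP) uniformly over bounded sets of initial conditions. We prove a non-asymptotic form of this theorem for arbitrary $C_0$-semigroups and locally Lipschitz coefficients. Both Freidlin--Wentzell bounds hold at each fixed small noise level $\e$, for tubes as narrow as a constant times $\sqrt\e$, and with a Gaussian tail in place of the exponential. The tube width, the tail, and the resulting $O(\sqrt\e)$ error in the uniform Laplace principle are optimal up to constants. The proof rests on an exact variational formula for the probability of an event in a Brownian filtration, which extends Borell's inequality to stochastic convolutions with adapted integrands. We also obtain exit time asymptotics with an error estimate and without compactness.
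\end{abstract}

\section{Introduction}

This paper aims to replace the uniform LDP for Banach space valued stochastic differential equations by inequalities that hold at a fixed noise level and are sharp up to constants. The equations have the form
\begin{equation}\label{eq:sde}
dX^\e_x(t)=[AX^\e_x(t)+B(t,X^\e_x(t))]dt+\sqrt\e\,G(t,X^\e_x(t))dw(t),\qquad X^\e_x(0)=x\in E,
\end{equation}
where $E$ is a separable Banach space, $A$ generates a $C_0$-semigroup $S(t)$ on $E$, and $w$ is a cylindrical Brownian motion. Let $I_x$ be the usual rate function on $C([0,T]:E)$ and let $\Phi_x(s)=\{I_x\le s\}$. The uniform LDP of Freidlin and Wentzell \cite{FW} over a set $E_0\subset E$ says that for all fixed $\delta,s_0>0$,
\begin{align}
&\liminf_{\e\to0}\inf_{x\in E_0}\inf_{\varphi\in\Phi_x(s_0)}\Big\{\e\log\Pro\big(|X^\e_x-\varphi|_{C([0,T]:E)}<\delta\big)+I_x(\varphi)\Big\}\ge0,\label{eq:fw1}\\
&\limsup_{\e\to0}\sup_{x\in E_0}\sup_{s\le s_0}\Big\{\e\log\Pro\big(\dist(X^\e_x,\Phi_x(s))\ge\delta\big)+s\Big\}\le0.\label{eq:fw2}
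\end{align}
Uniformity over sets with nonempty interior is what is needed in exit problems.

For reaction-diffusion equations such results go back to Sowers \cite{So} and Cerrai and R\"ockner \cite{CR}. Budhiraja, Dupuis and Salins \cite[Theorem 3.5]{BDS} proved \eqref{eq:fw1}--\eqref{eq:fw2} for all bounded $E_0$ in an abstract Banach space. They assume that $S(t)$ is compact and that the stochastic convolutions are tight, and they use the weak convergence method of \cite{BD,BDM}. Salins \cite{Sa19} then found a criterion that needs no compactness and applied it to globally Lipschitz equations in Hilbert space. Uniformity over unbounded sets was obtained for reaction-diffusion systems in \cite{Sa21}, and for the heat equation with unbounded noise coefficient by Salins and Theewis \cite{ST}. Most recently, Theewis and Veraar \cite{TV} treated locally Lipschitz parabolic equations in UMD spaces of type 2, without compactness, under uniform bounds on the controlled equations. All of these are statements about the limit $\e\to0$ with $\delta$ fixed, and they give no rate.

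Let $\cN$ be the standard normal distribution function. Our main result, Theorem \ref{thm:main}, gives a constant $\kappa$ such that
\begin{align*}
\Pro\big(|X^\e_x-\varphi|_{C([0,T]:E)}<\delta\big)&\ge\cN\Big(r-\sqrt{2I_x(\varphi)/\e}\Big),\\
\Pro\big(\dist(X^\e_x,\Phi_x(s))\ge\delta\big)&\le\cN\Big(-r-\sqrt{2s/\e}\Big),
\end{align*}
for all $x\in E_0$, $\varphi\in\Phi_x(s_0)$, $s\le s_0$ and $r\ge0$, whenever $\kappa\sqrt\e(1+r)\le\delta\le1$. In particular \eqref{eq:fw1}--\eqref{eq:fw2} hold. Section \ref{sec:opt} shows that only the constants in this statement can be improved.

The hypotheses are strictly weaker than those of \cite{BDS}. We drop the compactness of the semigroup, as well as Assumptions 2.5(d) and 2.8(c)--(f) of that paper (Corollary \ref{cor:bds}). The growth conditions are replaced by a bound on the deterministic controlled equation. Theorem \ref{thm:local} identifies the exact probabilistic meaning of this bound, and gives a version of the estimates that does not need it. The set $E_0$ may be unbounded, and in Section \ref{sec:heat} we obtain the quantitative form of the first main theorem of \cite{ST}. Our framework does not include the quasilinear equations and stronger path topologies of \cite{TV}, or the Navier--Stokes example that \cite{BDS} treats separately.

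For additive noise, estimates of this type come from the Gaussian isoperimetric inequality of Borell \cite{Bo} and Sudakov and Tsirelson \cite{SuT}; see \cite{Le} for its use in large deviations. With multiplicative noise the solution is not a continuous function of $w$, and a shift of $w$ that looks into the future cannot be passed through the It\^o integral. We therefore use a form of the isoperimetric inequality in which the shifts are \emph{adapted} (Theorem \ref{thm:var}). It does for probabilities what the Bou\'e--Dupuis formula \cite{BD} does for exponential moments. Its proof is short and uses known ideas, which are credited in Section \ref{sec:var}. The comparison of a controlled solution with the deterministic solution driven by the \emph{same} control is the idea behind the criterion of \cite{Sa19}, and localization by stopping is used for a similar purpose in \cite{TV}. The decision to work with the stochastic convolution follows \cite{So,BDS}.

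Section \ref{sec:assum} contains the assumptions and Section \ref{sec:main} the main results. These are proved in Section \ref{sec:proof} from auxiliary results that are established in Sections \ref{sec:wp} and \ref{sec:var}. Section \ref{sec:suff} gives sufficient conditions for the assumptions, Section \ref{sec:exit} treats exit times, and Section \ref{sec:ex} contains examples.

We write $\cC=C([0,T]:E)$ and $|\varphi|_t=\sup_{s\le t}|\varphi(s)|_E$. For a separable Hilbert space $H$ we write $\cH=L^2([0,T]:H)$, with norm $\|\cdot\|$. The radial retraction $\cT_R$ of $E$ onto the ball of radius $R$ is $2$-Lipschitz, and it acts on paths pointwise. For $a\ge0$ we use the elementary bounds
\begin{equation}\label{eq:gauss}
\frac{e^{-a^2/2}}{3(1+a)}\le\cN(-a)\le e^{-a^2/2},\qquad \cN(1-a)\ge\tfrac13e^{-a^2/2}.
\end{equation}

\section{Assumptions}\label{sec:assum}

Let $w$ be an $H$-cylindrical Brownian motion on $(\Omega,\cF,\Pro)$ and let $\{\cF_t\}$ be its augmented natural filtration. As in \cite{BDS}, $G(s,z)$ may map $H$ into a Banach space larger than $E$, provided that $S(t-s)G(s,z)$ is a bounded operator from $H$ to $E$ for $s<t$, strongly measurable in $(s,z)$. For a continuous adapted $E$-valued process $\varphi$ and $u\in\cH$ set
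\[
Z(\varphi)(t)=\int_0^tS(t-s)G(s,\varphi(s))dw(s),\qquad (\cL(\varphi)u)(t)=\int_0^tS(t-s)G(s,\varphi(s))u(s)ds.
\]
Both integrals are understood weakly. Thus $Z(\varphi)$ is \emph{well defined} if it is a continuous adapted $E$-valued process such that for each $t$ and $x^\star\in E^\star$,
\[
\langle Z(\varphi)(t),x^\star\rangle=\int_0^t\big\langle[S(t-s)G(s,\varphi(s))]^\star x^\star,dw(s)\big\rangle_H\quad\text{a.s.},
\]
where the integrand is a.s.\ square integrable.

The drift enters only through a map $\cM:\cC\to\cC$, which sends $\Psi$ to the solution $f$ of
\[
f(t)=\Psi(t)+\int_0^tS(t-s)B(s,f(s))ds.
\]
Drifts for which this equation can blow up are covered by Theorem \ref{thm:suff}(3). For $x\in E$ put
\[
\cM_x(y)=\cM(S(\cdot)x+y),\qquad Z_x(y)=Z(\cM_x(y)),\qquad \cL_x(y)=\cL(\cM_x(y)).
\]
Fix a set $E_0\subset E$, not necessarily bounded. The next assumption is in force in Sections \ref{sec:main}--\ref{sec:var}.

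\begin{assumption}\label{as:main}
There is $p\in[2,\infty)$, and for each $R>0$ there is $K=K(R)\ge1$, such that the following hold for all $x\in E_0$ and $t\in[0,T]$.
\begin{enumerate}[(a)]
\item $|\cM_x(y)-\cM_x(y')|_t\le K|y-y'|_t$ for all $y,y'\in\cC$ with $|y|_T,|y'|_T\le R$.
\item If $y$ is a continuous adapted process with $|y|_T\le R$, then $Z_x(y)$ is well defined and $\E|Z_x(y)|_T^p\le K^p$.
\item For any two such processes, $\E|Z_x(y)-Z_x(y')|_t^p\le K^p\,\E\int_0^t|y-y'|_s^p\,ds$.
\end{enumerate}
\end{assumption}

By (a), $\cM_x$ is continuous and nonanticipating, so it preserves adaptedness.

\section{Main Results}\label{sec:main}

The mild solution of \eqref{eq:sde} and its deterministic controlled analogue are $\cM_x(Y)$, where $Y$ solves, respectively,
\begin{equation}\label{eq:Y}
Y=\sqrt\e\,Z_x(Y)\qquad\text{or}\qquad Y=\cL_x(Y)u.
\end{equation}
Since we impose no growth condition, these equations may explode.

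\begin{definition}
An \emph{$R$-stopped solution} of either equation in \eqref{eq:Y} is a continuous $Y$ (adapted in the first case, deterministic in the second) that satisfies the equation on $[0,\tau]$ and is constant on $[\tau,T]$, where $\tau=\inf\{t:|Y(t)|_E\ge R\}\wedge T$.
\end{definition}

\begin{theorem}\label{thm:wp}
For $x\in E_0$, $\e>0$, $u\in\cH$ and $R>0$, each equation in \eqref{eq:Y} has a unique $R$-stopped solution. The solutions for two values of $R$ agree until the first of them is stopped.
\end{theorem}

When the $R$-stopped solution satisfies $|Y|_T<R$ for some integer $R$, we call it $Y^\e_x$ (respectively $Y^{0,u}_x$) and set $X^\e_x=\cM_x(Y^\e_x)$ (respectively $X^{0,u}_x=\cM_x(Y^{0,u}_x)$). Otherwise the solution \emph{explodes}. We then set $|Y|_T=\infty$ and regard $X$ as being at infinite distance from every path. Define
\[
I_x(\varphi)=\inf\Big\{\tfrac12\|u\|^2:X^{0,u}_x=\varphi\Big\},\qquad \Phi_x(s)=\{\varphi\in\cC:I_x(\varphi)\le s\}.
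\]
For $s_0>0$ consider the deterministic condition
\begin{equation}\label{eq:B}
R_0\doteq\sup\Big\{|Y^{0,u}_x|_T:x\in E_0,\ \tfrac12\|u\|^2\le s_0\Big\}<\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:B} holds. Then $\Phi_x(s)$ is compact for all $x\in E_0$ and $s\le s_0$. Fix $\delta_0>0$, let $K=K(R_0+2\delta_0)$, and put
\begin{equation}\label{eq:kappa}
\kappa=6K^2\exp\big(T(2K\sqrt{2s_0})^p\big).
\end{equation}
The following bounds hold for all $x\in E_0$, $\e>0$, $r\ge0$ and $\delta$ such that
\begin{equation}\label{eq:range}
\kappa\sqrt\e\,(1+r)\le\delta\le\delta_0.
\end{equation}
\begin{enumerate}
\item For every $\varphi\in\Phi_x(s_0)$,
\begin{equation}\label{eq:lower}
\Pro\big(|X^\e_x-\varphi|_T<\delta\big)\ge\cN\Big(r-\sqrt{2I_x(\varphi)/\e}\Big).
\end{equation}
\item For every $s\in[0,s_0]$,
\begin{equation}\label{eq:upper}
\Pro\big(\dist(X^\e_x,\Phi_x(s))\ge\delta\big)\le\cN\Big(-r-\sqrt{2s/\e}\Big).
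\end{equation}
\end{enumerate}
\end{theorem}

If $K$ does not depend on $R$, then $\delta_0$ is arbitrary and there is no restriction on $\e$. Since $s$ and $\delta$ may depend on $\e$, the theorem also covers all scales between Gaussian fluctuations and large deviations.

\begin{corollary}\label{cor:laplace}
Suppose that \eqref{eq:B} holds, take $\delta_0=1$, and let $x\in E_0$.
\begin{enumerate}
\item If $0<\delta\le1$ and $\e\le(\delta/2\kappa)^2$, then for $\varphi\in\Phi_x(s_0)$ and $s\le s_0$,
\[
\Pro(|X^\e_x-\varphi|_T<\delta)\ge\tfrac13e^{-I_x(\varphi)/\e},\qquad \Pro(\dist(X^\e_x,\Phi_x(s))\ge\delta)\le e^{-s/\e}.
\]
In particular \eqref{eq:fw1} and \eqref{eq:fw2} hold.
\item Let $h:\cC\to\RR$ be $\ell$-Lipschitz with $\sup h-\inf h\le s_0$, and set $h(X^\e_x)=\sup h$ in case of explosion. For $\e\le\kappa^{-2}$,
\[
\Big|\e\log\E e^{-h(X^\e_x)/\e}+\inf_{\varphi\in\cC}\{h(\varphi)+I_x(\varphi)\}\Big|\le\ell\kappa\sqrt\e+\e\log(6+3s_0/\e).
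\]
\end{enumerate}
\end{corollary}

Some condition like \eqref{eq:B} is to be expected; see the counterexample in \cite[Section 10]{TV}. The next theorem shows what survives without it, and characterizes it.

\begin{theorem}\label{thm:local}
Do not assume \eqref{eq:B}. Fix $R,s_0,\delta_0>0$, define $\kappa$ by \eqref{eq:kappa} with $K=K(R+2\delta_0)$, let $x\in E_0$, and assume \eqref{eq:range}.
\begin{enumerate}
\item If $\frac12\|u\|^2\le s_0$ and $|Y^{0,u}_x|_T\le R$, then $\Pro(|X^\e_x-X^{0,u}_x|_T<\delta)\ge\cN(r-\|u\|/\sqrt\e)$.
\item If $s\le s_0$, then $\Pro\big(\dist(X^\e_x,\Phi_x(s))\ge\delta,\ |Y^\e_x|_T\le R\big)\le\cN(-r-\sqrt{2s/\e})$.
\end{enumerate}
Moreover, \eqref{eq:B} holds if and only if for some $R<\infty$,
\begin{equation}\label{eq:expbdd}
\limsup_{\e\to0}\e\log\sup_{x\in E_0}\Pro(|Y^\e_x|_T>R)<-s_0.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

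We need two deterministic lemmas, which are proved in Section \ref{sec:wp}. Throughout, $x\in E_0$.

\begin{lemma}\label{lem:L}
Let $y,y'\in\cC$ satisfy $|y|_T,|y'|_T\le R$, let $K=K(R)$, and let $t\in[0,T]$.
\begin{enumerate}
\item $\cL_x(y)$ is a compact linear operator from $\cH$ to $\cC$ of norm at most $K$.
\item $|\cL_x(y)u-\cL_x(y')u|_t\le K\|u\|\big(\int_0^t|y-y'|_s^p\,ds\big)^{1/p}$.
\item If $\|u\|\le a$ and $\Lambda=2\exp(T(2Ka)^p)$, then
\[
|y-y'|_t\le\Lambda\big|(y-\cL_x(y)u)-(y'-\cL_x(y')u)\big|_t.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:weak}
Suppose that $u_n\to u$ weakly in $\cH$ and that $Y^{0,u}_x$ does not explode. Then $Y^{0,u_n}_x$ does not explode for large $n$, and $Y^{0,u_n}_x\to Y^{0,u}_x$ and $X^{0,u_n}_x\to X^{0,u}_x$ in $\cC$.
\end{lemma}

All of the probability is contained in the following extension of Borell's inequality, proved in Section \ref{sec:var}. The random operator $\cL_x(y)$ is defined path by path.

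\begin{theorem}\label{thm:borell}
Let $y$ be a continuous adapted process with $|y|_T\le R$, and let $K=K(R)$, $\e>0$ and $r\ge0$. For $u\in\cH$ let
\[
\Omega(u)=\Big\{|\sqrt\e\,Z_x(y)-\cL_x(y)u|_T\le\sqrt\e\,K(2+r)\Big\}.
\]
Then for all $u\in\cH$ and $a\ge0$,
\[
\Pro(\Omega(u))\ge\cN\Big(r-\frac{\|u\|}{\sqrt\e}\Big),\qquad \Pro\Big(\bigcup_{\|u\|\le a}\Omega(u)\Big)\ge\cN\Big(r+\frac a{\sqrt\e}\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:local}]
\emph{Step 1: a pathwise comparison.} Fix $R\ge0$ and let $K=K(R+2\delta_0)$. Let $\Lambda$ be as in Lemma \ref{lem:L} with $a=\sqrt{2s_0}$, so that $\kappa=3K^2\Lambda$, and assume \eqref{eq:range}. Let $Y$ be the $(R+2\delta_0)$-stopped solution of the stochastic equation, and define $\Omega(u)$ with $y=Y$. We claim that for $\frac12\|u\|^2\le s_0$, on the event $\Omega(u)$,
\begin{equation}\label{eq:claim}
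\min\{|Y^\e_x|_T,|Y^{0,u}_x|_T\}\le R\ \Longrightarrow\ \max\{|Y^\e_x|_T,|Y^{0,u}_x|_T\}<R+\delta_0\ \text{ and }\ |X^\e_x-X^{0,u}_x|_T<\delta.
\end{equation}
Let $y^u$ be the $(R+2\delta_0)$-stopped solution of the controlled equation, and let $\sigma$ be the smaller of the two stopping times. On $[0,\sigma]$ we have $Y=\sqrt\e Z_x(Y)$ and $y^u=\cL_x(y^u)u$. So on $\Omega(u)$, Lemma \ref{lem:L}(3) gives
\[
|Y-y^u|_\sigma\le\Lambda\sqrt\e\,K(2+r)<\delta/K\le\delta_0.
\]
If one of the two paths is bounded by $R$, then both stay below $R+\delta_0$ on $[0,\sigma]$. Hence $\sigma=T$ and neither path explodes. Assumption \ref{as:main}(a) now gives \eqref{eq:claim}.

Parts 1 and 2 of Theorem \ref{thm:local} follow from \eqref{eq:claim} and Theorem \ref{thm:borell}, the latter with $a=\sqrt{2s}$.

\emph{Step 2: Theorem \ref{thm:main}.} Assume \eqref{eq:B}. Balls in $\cH$ are weakly sequentially compact and the norm is weakly lower semicontinuous. By Lemma \ref{lem:weak}, the infimum defining $I_x(\varphi)$ is therefore attained when $I_x(\varphi)\le s_0$, and
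\[
\Phi_x(s)=\{X^{0,u}_x:\tfrac12\|u\|^2\le s\}
\]
is compact for $s\le s_0$. Take $R=R_0$. Then the hypothesis of \eqref{eq:claim} always holds. The first bound in Theorem \ref{thm:borell}, with an optimal control for $\varphi$, gives \eqref{eq:lower}. The second, with $a=\sqrt{2s}$, gives \eqref{eq:upper}.

\emph{Step 3: the equivalence.} Take $\delta=\delta_0=1$. If \eqref{eq:B} holds, use \eqref{eq:claim} with $R=R_0$ and $r=1/(\kappa\sqrt\e)-1$. For small $\e$ this yields
\[
\Pro(|Y^\e_x|_T>R_0+1)\le\cN\big(1-(\kappa^{-1}+\sqrt{2s_0})/\sqrt\e\big),
\]
which implies \eqref{eq:expbdd}. If \eqref{eq:B} fails, then for any $R$ there are $x\in E_0$ and $u$ with $\frac12\|u\|^2\le s_0$ and $|Y^{0,u}_x|_T>R+1$. Take $r=0$ and $\e\le\kappa^{-2}$. By \eqref{eq:claim}, $|Y^\e_x|_T>R$ on $\Omega(u)$. Hence $\Pro(|Y^\e_x|_T>R)\ge\cN(-\sqrt{2s_0/\e})$, and \eqref{eq:expbdd} fails by \eqref{eq:gauss}.
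\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:laplace}]
Part 1 is Theorem \ref{thm:main} with $r=1$, together with \eqref{eq:gauss}.

For part 2 take $r=0$ and $\delta=\kappa\sqrt\e$, and let $F=\inf(h+I_x)$. The zero control shows that $F\le\sup h$, so the infimum may be restricted to $\Phi_x(s_0)$. For $\varphi$ in this set, \eqref{eq:lower} and \eqref{eq:gauss} give
\[
\E e^{-h(X^\e_x)/\e}\ge\frac{e^{-(h(\varphi)+I_x(\varphi)+\ell\delta)/\e}}{3(1+\sqrt{2s_0/\e})}.
\]
The denominator is at most $6+3s_0/\e$, which proves one inequality.

For the other, let $J=s_0\wedge\inf\{s\ge0:\dist(X^\e_x,\Phi_x(s))<\delta\}$. Then $h(X^\e_x)\ge F-J-\ell\delta$. This follows from the Lipschitz property if $J<s_0$, and from $\inf h\ge F-s_0$ if $J=s_0$. By \eqref{eq:upper}, $\Pro(J>s)\le e^{-s/\e}$, and so
\[
\E e^{J/\e}=1+\e^{-1}\int_0^{s_0}e^{s/\e}\,\Pro(J>s)\,ds\le1+s_0/\e.\qedhere
\]
\end{proof}

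\section{Wellposedness}\label{sec:wp}

\begin{proof}[Proof of Lemma \ref{lem:L}]
Since $y$ is deterministic, the It\^o isometry, applied after pairing with $x^\star\in E^\star$, shows that the integral $\cL_x(y)u$ exists and equals the $\cC$-valued Bochner integral
\begin{equation}\label{eq:dual}
\cL_x(y)u=\E\Big[Z_x(y)\int_0^T\langle u(s),dw(s)\rangle_H\Big].
\end{equation}
By the Cauchy--Schwarz inequality and $p\ge2$,
\begin{equation}\label{eq:dual2}
|\cL_x(y)u|_t\le\|u\|\big(\E|Z_x(y)|_t^p\big)^{1/p},
\end{equation}
and the same holds for differences. This gives the norm bound and part 2. Approximating $Z_x(y)$ in $L^2(\Omega:\cC)$ by random variables with finitely many values, we see from \eqref{eq:dual} that $\cL_x(y)$ is a norm limit of finite rank operators. It is therefore compact.

For part 3, let $\Delta$ be the norm on its right-hand side. By part 2, for $t'\le t$,
\[
|y-y'|_{t'}^p\le2^{p-1}\Delta^p+2^{p-1}(Ka)^p\int_0^{t'}|y-y'|_s^p\,ds,
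\]
and Gr\"onwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
We first note that $Z_x$ is local. If two bounded continuous adapted processes $y,y'$ agree up to a stopping time $\tau$, then so do $\cM_x(y)$ and $\cM_x(y')$. The local property of scalar It\^o integrals gives $\langle Z_x(y)(t)-Z_x(y')(t),x^\star\rangle=0$ a.s.\ on $\{t\le\tau\}$. By separability and continuity, $Z_x(y)=Z_x(y')$ on $[0,\tau]$ a.s.

By Assumption \ref{as:main}(b) and (c), a sufficiently high power of the map $y\mapsto\sqrt\e Z_x(\cT_Ry)$ is a contraction on the adapted processes in $L^p(\Omega:\cC)$. Stop its fixed point when the norm reaches $R$. By locality this is an $R$-stopped solution.

Now let $Y,Y'$ be stopped solutions at levels $R\le R'$, and stop both at the smaller of their stopping times. By locality and (c), the resulting processes $y,y'$ satisfy
\[
\E|y-y'|_t^p\le\e^{p/2}K(R')^p\int_0^t\E|y-y'|_s^p\,ds,
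\]
so they are equal. This proves uniqueness and consistency. The controlled equation is treated in the same way, using Lemma \ref{lem:L}(1) and (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weak}]
Let $y=Y^{0,u}_x$, $R=|y|_T+1$ and $a=\sup_n\|u_n\|$. Let $y_n$ be the $R$-stopped solution with control $u_n$, and let $\tau_n$ be its stopping time. By Lemma \ref{lem:L}(3) and the compactness of $\cL_x(y)$,
\[
|y_n-y|_{\tau_n}\le\Lambda|y-\cL_x(y)u_n|_T=\Lambda|\cL_x(y)(u-u_n)|_T\to0.
\]
Hence for large $n$ we have $\tau_n=T$ and $y_n=Y^{0,u_n}_x$. The convergence of $X^{0,u_n}_x$ follows from Assumption \ref{as:main}(a).
\end{proof}

By Lemma \ref{lem:weak} and weak compactness, when $E_0$ is a single point, \eqref{eq:B} just says that no controlled solution with $\frac12\|u\|^2\le s_0$ explodes.

\section{Proof of Theorem \ref{thm:borell}}\label{sec:var}

\subsection{A variational formula for probabilities}

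For a progressively measurable $H$-valued process $v$ with $\|v\|$ bounded, define
\[
\frac{d\Pro^v}{d\Pro}=\exp\Big(\int_0^T\langle v,dw\rangle_H-\tfrac12\|v\|^2\Big),\qquad w^v=w-\int_0^\cdot v(s)ds.
\]
By Girsanov's theorem, $w^v$ is a cylindrical Brownian motion under $\Pro^v$. Call $v$ \emph{simple} if there is a partition $0=t_0<\dots<t_n=T$ such that the restriction of $v$ to $(t_k,t_{k+1}]$ is $\cF_{t_k}$-measurable for each $k$. Deterministic controls are simple. Let $\cU_a$ be the set of simple $v$ with $\|v\|\le a$ a.s.

\begin{theorem}\label{thm:var}
For every $\Gamma\in\cF_T$ and $a\ge0$,
\[
\sup_{v\in\cU_a}\Pro^v(\Gamma)=\cN\big(\cN^{-1}(\Pro(\Gamma))+a\big).
\]
\end{theorem}

We have not found this statement in the literature, but its ingredients are known. The inequality ``$\le$'' is the Neyman--Pearson lemma, in a form close to the composition rule for Gaussian differential privacy \cite{DRS}. For ``$\ge$'' we apply $\cN^{-1}$ to the martingale $\Pro(\Gamma\mid\cF_t)$, a device used by Eldan \cite{El} and related to Bass's embedding \cite{Ba}. Other stochastic approaches to Gaussian isoperimetry appear in \cite{BM,vH}. The reduction to simple controls is as in \cite{BD}.

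\begin{proof}
We may assume that $a>0$ and $\Pro(\Gamma)=\cN(b)$ with $b$ finite. If $\xi$ is standard normal, then
\begin{equation}\label{eq:shift}
\E\big[e^{a\xi-a^2/2}1_{\{\xi>-b\}}\big]=\cN(b+a).
\end{equation}

\emph{Upper bound.} Let $v\in\cU_a$. On an enlarged space take a standard normal $g$ independent of $\cF_T$, and set
\[
a\xi=\int_0^T\langle v,dw\rangle_H+(a^2-\|v\|^2)^{1/2}g.
\]
For real $\theta$, the process $\exp(i\theta\int_0^t\langle v,dw\rangle_H+\frac{\theta^2}2\int_0^t|v|_H^2ds)$ is a bounded martingale. It follows that $\xi$ is standard normal. Also $\E[e^{a\xi-a^2/2}\mid\cF_T]=d\Pro^v/d\Pro$. The events $\Gamma$ and $\{\xi>-b\}$ have the same probability, and
\[
(1_\Gamma-1_{\{\xi>-b\}})(e^{a\xi}-e^{-ab})\le0.
\]
Taking expectations and using \eqref{eq:shift} gives $\Pro^v(\Gamma)\le\cN(b+a)$.

\emph{Lower bound.} We show that $\Gamma$ is a half-space for a suitable stochastic integral. By martingale representation,
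\[
m_t\doteq\Pro(\Gamma\mid\cF_t)=\cN(b)+\int_0^t\langle q,dw\rangle_H
\]
for a progressively measurable $q$. Let $\zeta\le T$ be the first time that $m_t\in\{0,1\}$. Since $m$ is absorbed at $0$ and $1$, we have $m_\zeta=1_\Gamma$. For $t<\zeta$ put
\[
N_t=\cN^{-1}(m_t),\qquad \hat q(t)=q(t)/\cN'(N_t),\qquad \nu_t=\int_0^t|\hat q|_H^2\,ds.
\]
It\^o's formula gives $dN_t=\langle\hat q,dw\rangle_H+\frac12N_t|\hat q|_H^2dt$. With $v(t)=e^{-\nu_t/2}\hat q(t)1_{\{t<\zeta\}}$ we obtain, for $t<\zeta$,
\begin{equation}\label{eq:half}
e^{-\nu_t/2}N_t=b+\int_0^t\langle v,dw\rangle_H,\qquad \int_0^t|v|_H^2\,ds=1-e^{-\nu_t}.
\end{equation}
In particular $\|v\|\le1$, so $\xi=\int_0^T\langle v,dw\rangle_H$ is defined, and $e^{-\nu_t/2}N_t\to b+\xi$ as $t\uparrow\zeta$. On the other hand, $N_t\to+\infty$ on $\Gamma$ and $N_t\to-\infty$ on $\Gamma^c$. Hence $\nu_t\to\infty$, and $\|v\|=1$ a.s. As in the first part of the proof, $\xi$ is standard normal. By \eqref{eq:half}, $b+\xi\ge0$ on $\Gamma$ and $b+\xi\le0$ on $\Gamma^c$. Thus $\Gamma=\{\xi>-b\}$ up to a null set, and \eqref{eq:shift} gives $\Pro^{av}(\Gamma)=\cN(b+a)$.

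It remains to approximate $av$ by simple controls. Divide $[0,T]$ into $n$ equal intervals. Let $v_n$ vanish on the first interval, and on each later one let it equal the average of $av$ over the preceding interval. Then $v_n\in\cU_a$ by Jensen's inequality, and $\E\|v_n-av\|^2\to0$ by bounded convergence. The densities of $\Pro^{v_n}$ converge in probability to that of $\Pro^{av}$. As all have mean one, they converge in $L^1$. Hence $\Pro^{v_n}(\Gamma)\to\cN(b+a)$.
\end{proof}

We use the theorem in two ways:
\begin{gather}
\Pro^v(\Gamma)\le\tfrac12\ \text{ for all }v\in\cU_a\quad\Longrightarrow\quad\Pro(\Gamma)\le\cN(-a),\label{eq:use1}\\
\Pro^v(\Gamma)\ge\cN(r)\ \text{ for some }v\in\cU_a\quad\Longrightarrow\quad\Pro(\Gamma)\ge\cN(r-a).\label{eq:use2}
\end{gather}

\subsection{Completing the proof of Theorem \ref{thm:borell}}

If $v$ is simple, induction over its partition shows that $w^v$ generates the same augmented filtration as $w$. Every adapted process is then a nonanticipating functional of $w^v$, and $w^v$ has under $\Pro^v$ the law that $w$ has under $\Pro$. So Assumption \ref{as:main} holds for $(\Pro^v,w^v)$, with the same constants. Write $Z^v_x(y)$ for the stochastic convolution with respect to $w^v$. Pairing with a countable separating family in $E^\star$ and using continuity in $t$, we get
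\begin{equation}\label{eq:girs}
Z_x(y)=Z^v_x(y)+\cL_x(y)v\quad\text{a.s.}
\end{equation}

Replacing $u$ by $u/\sqrt\e$, we may assume that $\e=1$. Since $\cL_x(y)$ is compact, the complement of $\bigcup_{\|u\|\le a}\Omega(u)$ is
\[
\Gamma=\Big\{\inf_{\|u\|\le a}|Z_x(y)-\cL_x(y)u|_T>K(2+r)\Big\}.
\]
This set is measurable, because the infimum may be taken over a countable dense set. Let $v\in\cU_{a+r}$. For each $\omega$ we can write $v=u+u'$ with $\|u\|\le a$ and $\|u'\|\le r$. By \eqref{eq:girs} and Lemma \ref{lem:L}(1),
\[
|Z_x(y)-\cL_x(y)u|_T\le|Z^v_x(y)|_T+Kr.
\]
Hence $\Pro^v(\Gamma)\le\Pro^v(|Z^v_x(y)|_T>2K)\le\frac12$ by Markov's inequality. Now \eqref{eq:use1} gives $\Pro(\Gamma)\le\cN(-a-r)$, which is the second bound of the theorem.

For a fixed $u\in\cH$, \eqref{eq:girs} shows that $\Omega(u)=\{|Z^u_x(y)|_T\le K(2+r)\}$. The bound just proved, applied to $(\Pro^u,w^u)$ with $a=0$, gives $\Pro^u(\Omega(u))\ge\cN(r)$. The first bound of the theorem follows from \eqref{eq:use2}. \hfill\qed

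\section{Sufficient conditions for Assumption \ref{as:main}}\label{sec:suff}

\begin{assumption}\label{as:G}
There is $p\ge2$, and for each $\rho$ there is $C_\rho<\infty$, such that for all continuous adapted $\varphi,\psi$ with $|\varphi|_T,|\psi|_T\le\rho$, the process $Z(\varphi)$ is well defined and, for $t\le T$,
\[
\E|Z(\varphi)|_T^p\le C_\rho,\qquad \E|Z(\varphi)-Z(\psi)|_t^p\le C_\rho\,\E\int_0^t|\varphi-\psi|_s^p\,ds.
\]
\end{assumption}

\begin{theorem}\label{thm:suff}
\begin{enumerate}
\item Suppose that Assumption \ref{as:G} holds and that $|\cM(\Psi)-\cM(\Psi')|_t\le C_\rho|\Psi-\Psi'|_t$ whenever $|\Psi|_T,|\Psi'|_T\le\rho$ and $t\le T$. Then Assumption \ref{as:main} holds for every bounded $E_0$. If $C_\rho$ does not depend on $\rho$, then it holds for $E_0=E$ with $K$ independent of $R$, and \eqref{eq:B} holds for every $s_0$.
\item Suppose that Assumption \ref{as:main} holds and that, for some $C$ and all $x\in E_0$, $t\le T$ and deterministic $y\in\cC$,
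\begin{equation}\label{eq:growth}
\E|Z_x(y)|_t^p\le C\int_0^t(1+|y|_s)^p\,ds.
\end{equation}
Then \eqref{eq:B} holds for every $s_0$.
\item Suppose that Assumption \ref{as:G} holds and that $B:[0,T]\times E\to E$ is measurable, and is bounded and Lipschitz on bounded sets uniformly in $t$. Let $X^\e_x$ and $X^{0,u}_x$ be the maximal mild solutions. If the paths $X^{0,u}_x$ with $x\in E_0$ and $\frac12\|u\|^2\le s_0$ exist on $[0,T]$ and are uniformly bounded, then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:laplace} hold for some $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. If $E_0$ is bounded and $|y|_T\le R$, then $S(\cdot)x+y$, and hence $\cM_x(y)$, is bounded uniformly in $x\in E_0$. Assumption \ref{as:main} follows by composing the estimates. If $C_\rho$ is constant, then no bound on $x$ or $y$ is needed, and Lemma \ref{lem:L}(1) gives $|Y^{0,u}_x|_T\le K\|u\|$.

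2. By \eqref{eq:dual2}, every stopped solution $y$ of the controlled equation satisfies
\[
|y|_t^p\le C\|u\|^p\int_0^t(1+|y|_s)^p\,ds.
\]
Gr\"onwall's inequality gives a bound that does not depend on $x$ or on the stopping level.

3. Let $\rho_0$ bound the controlled paths and put $\rho=\rho_0+2\delta_0$. Replace $B$ and $G$ by $B(t,\cT_\rho\,\cdot)$ and $G(t,\cT_\rho\,\cdot)$. The truncated equation satisfies the global hypotheses of part 1, and its solutions agree with the original ones until their norm reaches $\rho$. The controlled paths with $\frac12\|u\|^2\le s_0$ are therefore unchanged. By Lemma \ref{lem:weak} for the truncated equation, applied to a weakly convergent minimizing sequence, so are $\Phi_x(s_0)$ and the values of $I_x$ on it. For $\varphi\in\Phi_x(s_0)$ and $\delta\le\delta_0$, the event $\{|X^\e_x-\varphi|_T<\delta\}$ is the same for the two equations. So \eqref{eq:lower} and \eqref{eq:upper} carry over, and the corollary follows from them.
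\end{proof}

\begin{corollary}\label{cor:bds}
Let $S(t)$ be any $C_0$-semigroup, and suppose that Assumptions 2.5(a)--(c) and 2.8(a),(b) of \cite{BDS} hold. Then Theorem \ref{thm:main} and Corollary \ref{cor:laplace} apply to every bounded $E_0$ and every $s_0$. In particular they imply \cite[Theorem 3.5]{BDS}.
\end{corollary}

\begin{proof}
These assumptions say that $\cM$ maps $\cC$ to itself and is locally Lipschitz as in Theorem \ref{thm:suff}(1), that $|\cM(\Psi)|_t\le\gamma(|\Psi|_t)$ for an increasing function $\gamma$, and that
\[
\E|Z(\varphi)|_t^p\le C\,\E\int_0^t\big(\gamma^{-1}(|\varphi(s)|_E)\big)^pds,\qquad \E|Z(\varphi)-Z(\psi)|_t^p\le C\,\E\int_0^t|\varphi(s)-\psi(s)|_E^p\,ds.
\]
So Theorem \ref{thm:suff}(1) applies. Since $\gamma^{-1}(|\cM_x(y)(s)|_E)\le|S(\cdot)x+y|_s$, condition \eqref{eq:growth} holds for bounded $E_0$. The solutions constructed in \cite{BDS} are functionals of $w$, so they coincide with ours by Theorem \ref{thm:wp}.
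\end{proof}

\section{Exit time from a domain of attraction}\label{sec:exit}

Let $B$ and $G$ be independent of $t$. Let $D\subset E$ be a bounded open set containing $0$, and let $\tau^\e_x=\inf\{t:X^\e_x(t)\notin D\}$. The signed distance $d(z)=\dist(z,D)-\dist(z,D^c)$ is $1$-Lipschitz. Define the nondecreasing function
\[
V(\delta)=\inf\Big\{\frac12\int_0^t|u(s)|_H^2\,ds:\ t>0,\ d(X^{0,u}_0(t))\ge\delta\Big\}.
\]
Thus $V(0)$ is the quasipotential of $\partial D$.

\begin{assumption}\label{as:exit}
\begin{enumerate}[(a)]
\item Assumption \ref{as:G} holds for every $T$, and $|S(t)|\le Me^{-\lambda t}$ with $\lambda>0$. The map $B:E\to E$ is Lipschitz on bounded sets, $B(0)=0$, and the Lipschitz constant of $B$ on the ball of radius $\rho$ tends to $0$ with $\rho$.
\item For some $\delta_0>0$, the noiseless solutions $X^{0,0}_z$ with $z\in U\doteq\{d\le\delta_0\}$ are uniformly bounded, and they converge to $0$ as $t\to\infty$ uniformly in $z$.
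\item $V(\delta_0)<\infty$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:exit}
Under Assumption \ref{as:exit} there is $\kappa<\infty$ with the following property. Let
\[
J_\e=\big[V(-\kappa\sqrt\e)-\e\log(1/\e),\ V(\kappa\sqrt\e)+\e\log(1/\e)\big].
\]
If $X^{0,0}_x(t)\in D$ for all $t\ge0$, then $\Pro(\e\log\tau^\e_x\in J_\e)\to1$ as $\e\to0$, and $\e\log\E\tau^\e_x\in J_\e$ for all small $\e$.
\end{theorem}

If $V$ is continuous at $0$, we get $\e\log\E\tau^\e_x\to V(0)$. If $V$ is differentiable at $0$, then
\[
\e\log\E\tau^\e_x=V(0)+O(\sqrt\e).
\]
Monotone functions are differentiable almost everywhere. So for balls centered at $0$, this rate holds for almost every radius at which the theorem applies. In contrast with \cite[Theorem 8.3]{BDS}, no compactness or inner regularity is assumed. On the other hand, our stability assumption is stronger, and we do not treat the exit place. Exit problems for particular non-compact semigroups were studied in \cite{Ga,GSS}.

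For the proof, truncate $B$ and $G$ as in Theorem \ref{thm:suff}(3), outside a ball that contains the noiseless orbits from $U$. This does not change $\tau^\e_x$, or $V$ on $(-\infty,\delta_0]$. All constants are now global, and $X^\e_x$ is a time homogeneous Markov process.

\begin{lemma}\label{lem:forget}
Let $a\ge1$. There are $T_0,C<\infty$ with the following property. Let $n\ge1$, let $v\in\cU_{a/\sqrt\e}$ on the horizon $nT_0$, and let $\psi=X^{0,u}_z$ with $u=\sqrt\e\,v$. There is a random variable $\Xi\ge0$ with $\E^v\Xi\le C$ such that
\begin{equation}\label{eq:forget}
\sup_{(n-1)T_0\le t\le nT_0}|X^\e_x(t)-\psi(t)|_E\le C2^{-n}|x-z|_E+\sqrt\e\,\Xi
\end{equation}
on the event that $X^\e_x(kT_0)$ and $\psi(kT_0)$ lie in $U$ for all $0\le k<n$.
\end{lemma}

\begin{proof}
The argument of Lemma \ref{lem:L} gives, for each $T$, a constant $C_T\ge1$ with the following properties. If $\|u\|\le a$ and $f=\cM(S(\cdot)z+\cL(f)u+\xi)$ on $[0,T]$, then
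\begin{equation}\label{eq:step}
|f-X^{0,u}_{z'}|_T\le C_T(|z-z'|_E+|\xi|_T).
\end{equation}
Moreover $|X^{0,u}_z-X^{0,0}_z|_T\le C_T\|u\|$ and $|\cL(f)u-\cL(f')u|_T\le C_T\|u\||f-f'|_T$.

We first find $T_0$ and $\theta\in(0,1]$ such that
\begin{equation}\label{eq:contract}
|X^{0,u}_z(T_0)-X^{0,u}_{z'}(T_0)|_E\le\tfrac12|z-z'|_E\qquad\text{for }z,z'\in U,\ \|u\|\le\theta.
\end{equation}
Choose $\rho$ such that $B$ is $\lambda/(2M)$-Lipschitz on the ball of radius $\rho$. Choose $T_1$ such that the noiseless orbits from $U$ have norm at most $\rho/2$ after time $T_1$. If $T_0>T_1$ and $C_{T_0}\theta\le\rho/2$, both paths in \eqref{eq:contract} have norm at most $\rho$ on $[T_1,T_0]$. Let $\Delta(t)$ be their distance. Using the mild equation, and \eqref{eq:step} on $[0,T_1]$, we get for $t\in[T_1,T_0]$
\[
\Delta(t)\le\big(C'e^{-\lambda t}+C_{T_0}^2\theta\big)|z-z'|_E+\frac\lambda2\int_{T_1}^te^{-\lambda(t-s)}\Delta(s)\,ds,
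\]
where $C'$ does not depend on $T_0$. By Gr\"onwall's inequality,
\[
\Delta(T_0)\le\big(C'e^{-\lambda T_0/2}+C_{T_0}^2\theta e^{\lambda T_0/2}\big)|z-z'|_E.
\]
Taking first $T_0$ large and then $\theta$ small proves \eqref{eq:contract}.

Now put $u_k=u(kT_0+\cdot)$ and
\[
\xi_k(t)=\int_{kT_0}^{kT_0+t}S(kT_0+t-s)G(X^\e_x(s))dw^v(s),\qquad 0\le t\le T_0.
\]
Conditioning on $\cF_{kT_0}$ and using Assumption \ref{as:G} for $(\Pro^v,w^v)$ shows that $\E^v|\xi_k|_{T_0}$ is bounded by a constant. By \eqref{eq:girs} and the semigroup property, $f=X^\e_x(kT_0+\cdot)$ solves
\[
f=\cM\big(S(\cdot)f(0)+\cL(f)u_k+\sqrt\e\,\xi_k\big).
\]
Let $e_k=|X^\e_x(kT_0)-\psi(kT_0)|_E$. Comparing both paths with $X^{0,u_k}_{f(0)}$ gives, on the stated event,
\[
e_{k+1}\le c_ke_k+C_{T_0}\sqrt\e\,|\xi_k|_{T_0},
\]
where $c_k=\frac12$ if $\|u_k\|\le\theta$ and $c_k=C_{T_0}$ otherwise. The second case occurs at most $a^2/\theta^2$ times. So any product of $j$ consecutive $c_k$ is at most $(2C_{T_0})^{a^2/\theta^2}2^{-j}$. Iterating, and using \eqref{eq:step} on the last interval, we obtain \eqref{eq:forget} with $\Xi$ a constant multiple of $\sum_{k<n}2^{k-n}|\xi_k|_{T_0}$.
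\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
Apply Lemma \ref{lem:forget} with $a^2=2V(\delta_0)+2$. Put
\[
\kappa=3C+1,\qquad\delta=\kappa\sqrt\e,\qquad V_\pm=V(\pm\delta),\qquad n_\e=\lceil\log_2(\operatorname{diam}U/\sqrt\e)\rceil.
\]
Let $\e\le1$ be so small that $\delta\le\delta_0$ and $n_\e\ge2$. If $n\ge n_\e$ and $x,z\in U$, then the right side of \eqref{eq:forget} is less than $\delta$ on $\{\Xi\le2C\}$. This event has $\Pro^v$-probability at least $\frac12$.

\emph{Lower bound.} Let $\Gamma_n=\{(n-1)T_0<\tau^\e_x\le nT_0\}$. Suppose that $n\ge n_\e$, $0\le s<V_-$ and $v\in\cU_{\sqrt{2s/\e}}$, and take $z=0$. By the definition of $V_-$, we have $d(\psi(t))<-\delta$ for all $t$. On $\Gamma_n$, therefore, \eqref{eq:forget} applies and its left side exceeds $\delta$. Hence $\Pro^v(\Gamma_n)\le\frac12$. By \eqref{eq:use1}, letting $s\uparrow V_-$, we get $\Pro(\Gamma_n)\le e^{-V_-/\e}$. This bound is trivial if $V_-=0$.

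For $n<n_\e$ take $v=0$ and $z=x$. The noiseless orbit of $x$, together with $0$, is a compact subset of $D$. It thus has distance $\delta_x>0$ from $D^c$, and \eqref{eq:forget} gives $\Pro(\Gamma_n)\le C\sqrt\e/\delta_x$. Altogether,
\[
\Pro(\tau^\e_x\le t)\le Cn_\e\sqrt\e/\delta_x+(t/T_0)e^{-V_-/\e}.
\]
For $t=2\e e^{V_-/\e}$ the right side tends to $0$. This proves both lower bounds.

\emph{Upper bound.} Choose a deterministic control $u$ with $\frac12\|u\|^2\le V_++\e$ that steers the solution from $0$ to $\{d=\delta\}$. Stop at the first arrival, so that the path stays in $U$. Since $0$ is an equilibrium, we may delay the control so that the arrival time exceeds $n_\e T_0$. Keep only the last $n_\e T_0$ units of time. This gives a controlled path $\psi$ in $U$, starting at some $z\in U$, with $d(\psi(n_\e T_0))=\delta$.

Let $x'\in D$ and $v=u/\sqrt\e$. On $\{\tau^\e_{x'}>n_\e T_0\}$, \eqref{eq:forget} applies with $n=n_\e$ and its left side exceeds $\delta$. Hence $\Pro^v(\tau^\e_{x'}\le n_\e T_0)\ge\frac12$. By \eqref{eq:use2} and \eqref{eq:gauss},
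\[
\inf_{x'\in D}\Pro(\tau^\e_{x'}\le n_\e T_0)\ge\pi_\e\doteq\frac{e^{-1-V_+/\e}}{3(1+a/\sqrt\e)}.
\]
The Markov property gives $\E\tau^\e_x\le n_\e T_0/\pi_\e=o(\e^{-1}e^{V_+/\e})$. Markov's inequality completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

We use the following standard fact \cite[Proposition 7.3]{DZ}. If $E$ is a Hilbert space, $S(t)$ is any $C_0$-semigroup and $p>2$, then the stochastic convolution of a predictable Hilbert--Schmidt valued process $\Theta$ has a continuous version, and the $p$-th moment of its supremum on $[0,t]$ is at most $C\,\E\int_0^t|\Theta|_{HS}^p\,ds$, whenever this is finite. So Assumption \ref{as:G} holds whenever $G$ is Lipschitz on bounded sets in the Hilbert--Schmidt norm.

\subsection{Optimality of Theorem \ref{thm:main}}\label{sec:opt}

\emph{The Gaussian tails.} Let $E=H=\RR$, $T=1$ and $X^\e_x=x+\sqrt\e\,w$. Every $\varphi\in\Phi_x(s)$ satisfies $\varphi(1)\le x+\sqrt{2s}$, with equality for $\varphi_s(t)=x+t\sqrt{2s}$, and $I_x(\varphi_s)=s$. Considering only the value at $t=1$ gives
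\[
\Pro(|X^\e_x-\varphi_s|_1<\delta)\le\cN\Big(\frac{\delta}{\sqrt\e}-\sqrt{2s/\e}\Big),\qquad
\Pro(\dist(X^\e_x,\Phi_x(s))\ge\delta)\ge\cN\Big(-\frac{\delta}{\sqrt\e}-\sqrt{2s/\e}\Big).
\]
These are the reverses of \eqref{eq:lower} and \eqref{eq:upper}, with $\delta/\sqrt\e$ in place of $r=\delta/(\kappa\sqrt\e)-1$.

\emph{The tube width and the Laplace rate.} Let $E=\ell^2\times\ell^2$, $H=\ell^2$, $T=1$, $A=0$, $B=0$ and
\[
G(z,z')h=\big(0,(z_kh_k)_{k\ge1}\big).
\]
Let $E_0$ be the closed unit ball. Since $|G(z,z')|_{HS}=|z|_{\ell^2}$, Theorem \ref{thm:suff}(1) and (2) apply. Take $x_n=(z^n,0)$, where the first $n$ coordinates of $z^n$ equal $n^{-1/2}$ and the rest vanish. Every path in $\Phi_{x_n}(s)$ stays within $\sqrt{2s/n}$ of $x_n$. On the other hand, by the law of large numbers, $|X^\e_{x_n}(1)-x_n|_E\to\sqrt\e$ in probability as $n\to\infty$. Hence for all $\e>0$, $s\ge0$ and $\delta<\sqrt\e$,
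\[
\inf_{x\in E_0}\sup_{\varphi\in\Phi_x(s)}\Pro(|X^\e_x-\varphi|_1<\delta)=0,\qquad \sup_{x\in E_0}\Pro(\dist(X^\e_x,\Phi_x(s))\ge\delta)=1.
\]
So no nontrivial uniform bound of either kind holds for tubes narrower than $\sqrt\e$.

Next let $h(\varphi)=|\varphi_2(1)|_{\ell^2}\wedge1$, where $\varphi_2$ is the second component of $\varphi$. Then $\inf(h+I_{x_n})=0$. For $\e\le1$, bounded convergence gives $-\e\log\E e^{-h(X^\e_{x_n})/\e}\to\sqrt\e$ as $n\to\infty$. Thus the order $\sqrt\e$ in Corollary \ref{cor:laplace}(2) is attained.

\subsection{A nonlinear wave equation on $\RR^3$}

For $\alpha\ge0$ and independent Brownian motions $\beta_k$, consider
\[
\partial_t^2f+\alpha\partial_tf=\Delta f-f-f^3+\sqrt\e\sum_k\big(g(f)q_k+e_k\big)\dot\beta_k
\]
in $E=H^1(\RR^3)\times L^2(\RR^3)$. Assume that $\sum_k(|q_k|_{L^\infty}^2+|e_k|_{L^2}^2)<\infty$, $g(0)=0$ and $|g'(z)|\le C(1+|z|)$. The semigroup is not compact and the noise coefficient may grow quadratically. Since $H^1\subset L^4\cap L^6$, the drift and the noise coefficient are Lipschitz on bounded sets. Along controlled solutions, the energy
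\[
\mathcal E=\tfrac12|\partial_tf|_{L^2}^2+\tfrac12|f|_{H^1}^2+\tfrac14|f|_{L^4}^4
\]
satisfies $\mathcal E'\le C|u|_H(1+\mathcal E)$, because $|g(f)|_{L^2}\le C(|f|_{L^2}+|f|_{L^4}^2)\le C\mathcal E^{1/2}$. So Theorem \ref{thm:suff}(3) applies to every bounded $E_0$ and every $s_0$.

If $\alpha>0$, the Lyapunov function $\mathcal E+\eta\langle f,\partial_tf\rangle_{L^2}$, with $\eta$ small, decays exponentially along noiseless solutions. Assumption \ref{as:exit}(a) and (b) then hold for every bounded open $D$ containing $0$.

\subsection{The heat equation with unbounded sets of initial conditions}\label{sec:heat}

On the circle $\mathbb T$ consider
\[
\partial_tX=\partial_\xi^2X+b(X)+\sqrt\e\,g(X)\dot w,
\]
with space-time white noise and $E=C(\mathbb T)$. Let $b$ and $g$ be Lipschitz, with $|g(z)|\le C(1+|z|^\vartheta)$ for some $\vartheta\in(0,1]$. Let $E_0\subset C(\mathbb T)$ be bounded in $L^q$, where $q\ge1$ and $q>2\vartheta$. Salins and Theewis \cite{ST} proved \eqref{eq:fw1}--\eqref{eq:fw2} in this setting. We check that Theorem \ref{thm:main} applies.

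The map $\cM$ is globally Lipschitz. Gr\"onwall's inequality in $L^q$ gives $|\cM_x(y)(t)|_{L^q}\le C(1+|y|_t)$ for $x\in E_0$. With $m=q/\vartheta>2$, it follows that
\begin{equation}\label{eq:heat}
|g(\cM_x(y)(t))|_{L^m}\le C(1+|y|_t).
\end{equation}
By H\"older's inequality, the heat kernel $k_t$ satisfies $\int k_t(\xi-\eta)^2f(\eta)^2d\eta\le Ct^{-1/2-1/m}|f|_{L^m}^2$ for $t\le T$. Choose $p$ and $\alpha$ with $\frac3{2p}<\alpha<\frac14-\frac1{2m}$. The factorization method \cite[Section 5.3.1]{DZ} with exponent $\alpha$ and intermediate space $L^p(\mathbb T)$ gives a continuous stochastic convolution with
\[
\E\Big|\int_0^\cdot S(\cdot-s)f(s)dw(s)\Big|_t^p\le C\,\E\int_0^t|f(s)|_{L^m}^p\,ds.
\]
Together with \eqref{eq:heat} and the Lipschitz property of $g$, this proves Assumption \ref{as:main} and \eqref{eq:growth}. Hence \eqref{eq:lower} and \eqref{eq:upper} hold uniformly over $E_0$, for every $s_0$.

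\begin{thebibliography}{99}
\bibitem{BM} F. Barthe and B. Maurey, Some remarks on isoperimetry of Gaussian type, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000).
\bibitem{Ba} R. F. Bass, Skorokhod imbedding via stochastic integrals, \emph{S\'eminaire de Probabilit\'es XVII}, Springer, 1983.
\bibitem{Bo} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975).
\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).
\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Large deviations for infinite dimensional stochastic dynamical systems, \emph{Ann. Probab.} 36 (2008).
\bibitem{BDS} A. Budhiraja, P. Dupuis and M. Salins, Uniform large deviation principles for Banach space valued stochastic differential equations, arXiv:1803.00648. Published, under a slightly different title, in \emph{Trans. Amer. Math. Soc.} 372 (2019). Numbering refers to the March 2018 preprint.
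\bibitem{CR} S. Cerrai and M. R\"ockner, Large deviations for stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term, \emph{Ann. Probab.} 32 (2004).
\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{DRS} J. Dong, A. Roth and W. J. Su, Gaussian differential privacy, \emph{J. R. Stat. Soc. Ser. B} 84 (2022).
\bibitem{El} R. Eldan, A two-sided estimate for the Gaussian noise stability deficit, \emph{Invent. Math.} 201 (2015).
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem{GSS} I. Gasteratos, M. Salins and K. Spiliopoulos, Uniform attraction and exit problems for stochastic damped wave equations, arXiv:2502.01783.
\bibitem{Ga} E. Gautier, Exit from a basin of attraction for stochastic weakly damped nonlinear Schr\"odinger equations, \emph{Ann. Probab.} 36 (2008).
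\bibitem{vH} R. van Handel, The Borell--Ehrhard game, \emph{Probab. Theory Related Fields} 170 (2018).
\bibitem{Le} M. Ledoux, Isoperimetry and Gaussian analysis, in Lecture Notes in Math. 1648, Springer, 1996.
\bibitem{Sa19} M. Salins, Equivalences and counterexamples between several definitions of the uniform large deviations principle, \emph{Probab. Surv.} 16 (2019).
\bibitem{Sa21} M. Salins, Systems of small-noise stochastic reaction-diffusion equations satisfy a large deviations principle that is uniform over all initial data, \emph{Stochastic Process. Appl.} 142 (2021).
\bibitem{ST} M. Salins and E. Theewis, Uniform large deviation principles for the stochastic heat equation over unbounded sets of initial data, arXiv:2608.19753.
\bibitem{So} R. B. Sowers, Large deviations for a reaction-diffusion equation with non-Gaussian perturbations, \emph{Ann. Probab.} 20 (1992).
\bibitem{SuT} V. N. Sudakov and B. S. Tsirelson, Extremal properties of half-spaces for spherically invariant measures, \emph{J. Soviet Math.} 9 (1978).
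\bibitem{TV} E. Theewis and M. Veraar, Large deviations for SPDEs in maximal regularity spaces, arXiv:2612.41178.
\end{thebibliography}

\end{document}
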